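# Computations as Markings, Arithmetic as Validity: The Linear Logic of Finite Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the linear logic of Petri nets, that is, of the exponential-free formulas true in every net under the semantics of Engberg and Winskel. Over finite nets, with atoms naming places, this logic is many-one equivalent to true arithmetic. When atoms range over arbitrary properties, it is $\Pi^1_1$-complete. Consequently, no effective proof system is sound and complete for finite nets.

We also show that these phenomena depend on the constant $\mathbf 0$. Without it, finite and infinite nets validate the same formulas, and validity is coNEXPTIME-complete.

## 1 Introduction

The analogy between linear logic and Petri nets is almost as old as linear logic itself [10,21]: tokens are resources, transitions are implications, and firing sequences are derivations. Engberg and Winskel turned it into a semantics, in which a formula denotes a set of markings closed under backward reachability [5]. Every net then becomes a model of intuitionistic linear logic, and the logic becomes a specification language for nets.

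However, the two do not match exactly. The additive connectives denote intersection and union, so they obey a distributive law that linear logic lacks. Engberg and Winskel proved completeness for a fragment without $\oplus$. They also proved it for a much richer language over *atomic* nets, after adding axioms specific to nets [6]. Their nets are allowed to be infinite. Later work recovered completeness for ordinary linear logic by changing the interpretation [13,18].

For the original interpretation, this leaves a basic question:

> *Is there a proof system for the formulas that are true in all finite Petri nets?*

It also leaves open whether validity is decidable in the presence of $\oplus$. To our knowledge, neither question has been answered. In this paper we answer both.

### 1.1 Contributions of the paper

We consider two readings of atoms. In that of Engberg and Winskel, an atom is a place. In the schematic one, it is any set of markings closed under backward reachability.

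1. We show that **the logic of finite nets has no effective axiomatisation**, and we determine its exact complexity under both readings (Theorem 1). We translate computations into formulas. The main step uses Dickson's lemma to make a formula enforce infinitely many eventualities in every finite net.

2. We show that **without $\mathbf 0$ the logic is decidable**. A formula of size $n$ that has a countermodel has one of size $2^{O(n^2)}$ (Theorem 2), and validity is coNEXPTIME-complete (Theorem 3).

3. We deduce the same complexity for the contraction-free version of Urquhart's semilattice logic (Corollary 2). The version with contraction was recently proved undecidable [15].

| | Finite nets, places | Finite nets, schematic | All nets, either reading |
|---|---|---|---|
| With $\mathbf 0$ | true arithmetic | $\Pi^1_1$-complete | $\Sigma^0_1$-complete |
| Without $\mathbf 0$ | coNEXPTIME-complete | coNEXPTIME-complete | coNEXPTIME-complete |

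*Fig. 1. Complexity of validity.*

### 1.2 Structure of the paper

Section 2 recalls the semantics. Section 3 translates computations into formulas and proves the results with $\mathbf 0$. Section 4 treats the logic without $\mathbf 0$. We discuss related work in Section 5 and conclude in Section 6. Two routine proofs are given in the Appendix.

## 2 Linear Logic on Petri Nets

In this section we define the semantics and prove the upper bounds in the first row of Fig. 1.

### 2.1 Formulas and models

Formulas are generated by

$$A,B ::= p \mid \mathbf 1 \mid \top \mid \mathbf 0 \mid A\otimes B \mid A\multimap B \mid A\mathbin{\&}B \mid A\oplus B ,$$

where $\multimap$ associates to the right. A **core formula** uses only atoms, $\multimap$, $\&$, $\oplus$ and $\mathbf 0$.

**Definition 1.** An **ordered monoid** is a commutative monoid $(M,+,\varepsilon)$ with a preorder $\leadsto$ such that $x\leadsto y$ implies $x+z\leadsto y+z$. A set $X\subseteq M$ is **closed** if $x\leadsto y\in X$ implies $x\in X$.

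A **model** is an ordered monoid with a **valuation** $v$ assigning a closed set to each atom. It is **principal** if each $v(p)$ has the form ${\downarrow}y=\{x: x\leadsto y\}$. Satisfaction is defined as follows.

- $x\models p$ iff $x\in v(p)$, and $x\models\mathbf 1$ iff $x\leadsto\varepsilon$.
- $x\models\top$ always, and $x\models \mathbf 0$ never.
- $x\models A\otimes B$ iff $x\leadsto y+z$ for some $y\models A$ and $z\models B$.
- $x\models A\multimap B$ iff $x+y\models B$ for all $y\models A$.
- $\&$ and $\oplus$ are pointwise conjunction and disjunction.

The set $[\![A]\!]=\{x:x\models A\}$ is closed. We say that $A$ **holds** in the model if $\varepsilon\models A$, and that it **fails** otherwise. Only the finitely many atoms of the formulas under discussion need values.

**Definition 2.** A **net** has a set of places and a set of transitions $u\to u'$, where $u,u'$ are **markings**, that is, finite multisets of places. It is **finite** if both sets are finite. Its steps are $m+u\to m+u'$, and its markings form an ordered monoid under reachability.

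In a **place valuation**, the atoms are distinct places and $v(p)={\downarrow}p$. A formula is **valid** over a class of nets if it holds in each of them, under all place valuations or under all valuations, according to the reading.

Under a place valuation, monotonicity of steps gives

$$m\models p\multimap p' \iff m+p\leadsto p'. \tag{1}$$

**Notation.** We write $\neg A$ for $A\multimap\mathbf 0$, and $\Box A$ for $(\mathbf 0\multimap\mathbf 0)\multimap A$. Thus $x\models\neg A$ iff $[\![A]\!]=\varnothing$, and $x\models\Box A$ iff $x+y\models A$ for every $y$. An empty $\oplus$ stands for $\mathbf 0$.

**Example 1.** The formula $\neg\neg p\multimap\neg\neg(p\otimes p)$ holds in every model, because $[\![p\otimes p]\!]$ is non-empty whenever $[\![p]\!]$ is. It fails in the three-element Łukasiewicz chain, so adding distributivity to linear logic does not give completeness. This phenomenon is known from the logic of bunched implications [22].

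### 2.2 Monoids as nets

Ordered monoids and nets are interchangeable as models.

**Lemma 1.** *For every model there is a net with a valuation in which the same formulas hold. The net is finite if the model is finite, and the valuation is a place valuation if the model is principal.*

The proof is in the Appendix.

**Proposition 1.** *Validity over all nets is recursively enumerable under both readings. Validity over finite nets is in $\Pi^1_1$ for arbitrary valuations, and many-one reducible to true arithmetic for place valuations.*

*Proof.* By Lemma 1, validity over all nets is validity over all models, or over all principal models. Both classes are first-order definable, and the satisfaction clauses are first-order. This gives the first claim.

Finite nets and their markings can be coded by numbers, and reachability is then arithmetical. So "$A$ holds in every finite net under the place valuation" is an arithmetical sentence computable from $A$. Arbitrary valuations add one universal set quantifier for each atom. ∎

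## 3 Embedding Computations in Nets

In this section we associate a core formula with each system of constraints on the grid $\mathbb N^2$. We show that the formula is satisfiable in a finite net exactly when the system has an accepting solution. We then show how to obtain the required valuation from places alone.

### 3.1 Grid systems

**Definition 3.** A **grid system** $\mathcal G=(T,T_0,R,F)$ consists of a finite set $T$ of tiles, subsets $T_0,F\subseteq T$, and a relation $R\subseteq T^3$. We require that $(t,t',t'')\in R$ and $t\in F$ imply $t'\in F$.

A **solution** is a map $\tau:\mathbb N^2\to T$ such that $\tau(0,0)\in T_0$ and

$$(\tau(n,m),\ \tau(n+1,m),\ \tau(n,m+1))\in R\qquad\text{for all } n,m.$$

It is **accepting** if for every $m$ there is an $n$ with $\tau(n,m)\in F$.

Thus every row of an accepting solution enters $F$ and stays there. We say that arithmetical formulas $(\delta_t)_{t\in T}$ **define** $\tau$ if each $\delta_t$ defines $\tau^{-1}(t)$ in $\mathbb N$.

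The next lemma adapts the classical tiling reductions, in particular Harel's [12]. Its proof is in the Appendix.

**Lemma 2.** *The following constructions are effective.*

1. *From a recursive tree, a grid system that has an accepting solution iff the tree has an infinite path.*
2. *From a sentence $\sigma$ of arithmetic, a grid system and formulas $\delta_t$. If $\sigma$ is true, the $\delta_t$ define an accepting solution. Otherwise there is no accepting solution.*
3. *From a deterministic Turing machine, a grid system and formulas $\delta_t$. If the machine runs forever on the blank tape, the $\delta_t$ define an accepting solution. Otherwise there is no solution at all.*

### 3.2 Translating grid systems into formulas

We use one atom for each tile, and six further atoms. Intuitively, $a$ and $b$ are the horizontal and vertical unit steps. The atom $d$ describes positive horizontal displacements, and $e$ describes displacements that leave the row. The atom $l$ marks the point where a row enters $F$, and $k$ is its complement.

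**Definition 4.** The core formula $\Phi_{\mathcal G}$ is the $\&$-conjunction of the following formulas.

$$
\begin{array}{lll}
\text{(G1)} & \neg\neg a,\qquad \neg\neg b,\qquad \bigoplus_{t\in T_0}t \\[2pt]
\text{(G2)} & \neg(t\mathbin{\&}t') & \text{for distinct } t,t'\in T\\[2pt]
\text{(G3)} & t\multimap\bigoplus_{(t,t',t'')\in R}\big((a\multimap t')\mathbin{\&}(b\multimap t'')\big) & \text{for } t\in T\\[6pt]
\text{(H1)} & d\multimap a\multimap d\\[2pt]
\text{(H2)} & e\multimap\Box e\\[2pt]
\text{(H3)} & a\multimap\Box(d\oplus e),\qquad \neg(d\mathbin{\&}e)\\[6pt]
\text{(L1)} & \Box(l\oplus k),\qquad \neg(l\mathbin{\&}k)\\[2pt]
\text{(L2)} & l\multimap d\multimap k\\[2pt]
\text{(L3)} & \neg\big(t\mathbin{\&}(d\multimap k)\big) & \text{for } t\in T\setminus F
\end{array}
$$

Clause (L3) says that a point outside $F$ can reach $l$ by some displacement. This displacement need not be a sum of unit steps, so the clause does not by itself enforce acceptance. Finiteness of the net supplies the missing argument.

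**Lemma 3.** *If $[\![\Phi_{\mathcal G}]\!]\ne\varnothing$ in some net under some valuation, then $\mathcal G$ has a solution. If the net is finite, then $\mathcal G$ has an accepting solution.*

*Proof.* Let $g\models\Phi_{\mathcal G}$. By (G1), choose $a_0\models a$ and $b_0\models b$. Put

$$\alpha=g+a_0,\qquad \beta=g+b_0,\qquad y(n,m)=g+n\alpha+m\beta .$$

By (G1), $y(0,0)$ satisfies a tile of $T_0$. If $y\models t$, then (G3) gives a triple $(t,t',t'')\in R$ with $y+\alpha\models t'$ and $y+\beta\models t''$. Hence each $y(n,m)$ satisfies a tile $\tau(n,m)$, which is unique by (G2). It follows that $\tau$ is a solution.

Now let the net be finite, and suppose that row $m$ of $\tau$ avoids $F$. Write $y_n=y(n,m)$. By (L3), for each $n$ there is a marking $z_n\models d$ with $y_n+z_n\not\models k$. Since $y_n$ contains $g$, clause (L1) gives

$$y_n+z_n\models l. \tag{2}$$

By Dickson's lemma [4], every infinite sequence of multisets over a finite set has a term that is included in a later one. Applying this to $z_0,z_2,z_4,\dots$, we obtain indices $i,j$ with $j\ge i+2$ and a marking $w$ with $z_j=z_i+w$. Set

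$$u=w+(j-i-1)\alpha+a_0,\qquad\text{so that}\qquad g+u=w+(j-i)\alpha .$$

We claim that $u\models d$. As $u$ contains $\alpha$, clause (H3) gives $u\models d$ or $u\models e$. Suppose that $u\models e$. Then (H2) gives $g+u+z_i\models e$. But

$$g+u+z_i=z_j+(j-i)\alpha ,$$

and this marking satisfies $d$ by $j-i$ applications of (H1). This contradicts (H3) and proves the claim.

Applying (L2) to $y_i+z_i\models l$ and $u\models d$, we obtain $g+y_i+z_i+u\models k$. This marking equals $y_j+z_j$, which contradicts (2) and (L1). ∎

For the converse, consider a net with two distinguished places $\mathsf x$ and $\mathsf y$. We identify $(n,m)\in\mathbb N^2$ with the marking $n\mathsf x+m\mathsf y$.

**Lemma 4.** *Let $\tau$ be an accepting solution, and let $n_m$ be least with $\tau(n_m,m)\in F$. Suppose that a valuation satisfies*

$$v(a)=\{(1,0)\},\qquad v(b)=\{(0,1)\},\qquad v(t)=\tau^{-1}(t),$$

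$$v(d)=\{(n,0):n\ge1\},\qquad v(l)=\{(n_m,m):m\in\mathbb N\}.$$

*Suppose also that $v(e)$ is the set of all markings outside $\mathbb N\times\{0\}$, and $v(k)$ is the set of all markings outside $v(l)$. Then $\varepsilon\models\Phi_{\mathcal G}$.*

*Proof.* Clauses (G1)–(G3) hold because $\tau$ is a solution. Clauses (H1)–(H3) and (L1) are immediate from the choice of sets. Clause (L2) holds because $v(l)$ has only one point in each row.

For (L3), let $\tau(n,m)\notin F$. Rows never leave $F$, so $n<n_m$. Then $(n_m-n,0)\models d$ and $(n_m,m)\not\models k$. Hence $(n,m)\not\models d\multimap k$. ∎

**Example 2.** Finiteness is needed in Lemma 3. Take a single tile $t\in T_0$, with $R=\{(t,t,t)\}$ and $F=\varnothing$. There is no accepting solution, so $\neg\Phi_{\mathcal G}$ is valid over finite nets.

Consider, however, the submonoid $M=(\mathbb N\times\{0\})\cup(\mathbb Z\times\mathbb N_{>0})$ of $\mathbb Z^2$, ordered by equality. Interpret $a,b$ by $\{(1,0)\}$, $t$ by $\mathbb N\times\{0\}$, $d$ by $M\setminus\{\varepsilon\}$, $e$ by $\varnothing$, $l$ by $\{(0,1)\}$, and $k$ by its complement. Then $\varepsilon\models\Phi_{\mathcal G}$, with $(-n,1)$ witnessing (L3) at $(n,0)$. By Lemma 1, $\neg\Phi_{\mathcal G}$ fails in an infinite net.

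### 3.3 Defining arithmetic by places

The valuation in Lemma 4 is not a place valuation. We now show that its sets can be defined by formulas over places, provided they are arithmetical. The construction uses the weak multiplication of Rabin and Hack [11].

**Lemma 5.** *From arithmetical formulas $\delta_1,\dots,\delta_r$ in two free variables, one can compute a finite net with distinguished places $\mathsf x,\mathsf y$, and core formulas $\psi_1,\dots,\psi_r,\psi_{\rm out}$. Under the place valuation,*

- *$[\![\psi_i]\!]$ is the subset of $\mathbb N^2$ defined by $\delta_i$;*
- *$[\![\psi_{\rm out}]\!]$ is the set of markings outside $\mathbb N^2$.*

*Every transition of the net has a non-empty target.*

*Proof.* The net has three kinds of places:

- *counters*, namely one for each variable used below, including $\mathsf x$ and $\mathsf y$, and some auxiliary ones;
- *control places*, partitioned among finitely many *components*;
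- two further places $o$ and $o'$.

A transition of a component has the form $s+u\to s'+u'$. Here $s,s'$ are control places of that component and $u,u'$ are multisets of counters. The only other transitions are

$$o+q\to o'\quad\text{for each place } q\notin\{\mathsf x,\mathsf y\},\qquad\quad o'+q\to o'\quad\text{for each place } q. \tag{3}$$

*The formula $\psi_{\rm out}$.* Put $\psi_{\rm out}=o\multimap o'$. If $m\in\mathbb N^2$, then $m+o$ enables no transition. Otherwise the transitions (3) take $m+o$ to $o'$. By (1), $\psi_{\rm out}$ has the required denotation.

*Components do not interfere.* Let $s,s'$ be control places of one component, and suppose that $m+s\leadsto s'$. No transition removes the last token from $\{o,o'\}$, and every transition in (3) leaves a token there. So the run uses only transitions of components, and $m$ has no token on $o$ or $o'$.

These transitions preserve the number of control tokens in each component. Therefore $m$ consists of counter tokens, and the run stays within the component of $s$. By (1), $[\![s\multimap s']\!]$ is the set of counter markings that this component can consume completely while going from $s$ to $s'$.

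*Basic relations.* For a list $\bar x$ of distinct variables, identify $\mathbb N^{\bar x}$ with the markings supported on $\bar x$. A component that discards tokens from $\bar x$ gives a formula $\mathrm{All}_{\bar x}$ denoting $\mathbb N^{\bar x}$.

For distinct $x_1,x_2,x_3$ in $\bar x$, we also use the following components. Each may discard the tokens of variables of $\bar x$ that its relation does not mention.

- For $x_1\ne x_2$: remove tokens from $x_1$ and $x_2$ in pairs. Then choose one of the two and remove a positive number of tokens from it.
- For $x_1+x_2=x_3$: repeatedly remove a token from $x_3$ together with one from $x_1$ or $x_2$.
- For $x_3\le x_1x_2$: work in rounds, each costing one token of $x_1$. In a round, move tokens from $x_2$ to an auxiliary counter, optionally removing one token of $x_3$ with each move, and then move tokens back. Finally, discard the tokens of $x_1$, $x_2$ and the auxiliary counter.

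In the last case, a round can remove any number of tokens of $x_3$ up to the initial value of $x_2$, and no more. Thus each component consumes a marking of $\mathbb N^{\bar x}$ exactly when its relation holds. Conjoining the corresponding formula $s\multimap s'$ with $\mathrm{All}_{\bar x}$ defines the relation as a subset of $\mathbb N^{\bar x}$.

*Connectives.* Every arithmetical formula is effectively equivalent to one built from these three relations, on distinct variables, by $\wedge$, $\neg$ and $\forall$. Indeed, equality is the negation of $\ne$, order and constants are definable from addition, and $x_1x_2$ is the largest $x_3$ with $x_3\le x_1x_2$.

For such a formula $\delta$ with free variables among $\bar x$, define

$$
\begin{aligned}
\psi^{\bar x}_{\delta\wedge\delta'}&=\psi^{\bar x}_{\delta}\mathbin{\&}\psi^{\bar x}_{\delta'},\\
\psi^{\bar x}_{\forall z.\delta}&=\mathrm{All}_{\bar x}\mathbin{\&}\big(\mathrm{All}_{z}\multimap\psi^{\bar x,z}_{\delta}\big),\\
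\psi^{\bar x}_{\neg\delta}&=\mathrm{All}_{\bar x}\mathbin{\&}\Big(\psi^{\bar x'}_{\delta[\bar x'/\bar x]}\multimap\bigoplus_i\psi^{\bar x,\bar x'}_{x_i\ne x'_i}\Big).
\end{aligned}
$$

Here $z$ is taken to be fresh, and $\bar x'$ is a fresh copy of $\bar x$. The last formula says that the current tuple differs from every tuple satisfying $\delta$.

By induction, $[\![\psi^{\bar x}_\delta]\!]$ is the subset of $\mathbb N^{\bar x}$ defined by $\delta$. Only finitely many components are used, and we take $\psi_i=\psi^{\mathsf x,\mathsf y}_{\delta_i}$. ∎

### 3.4 Arithmetic as validity

We can now determine the complexity of the full logic.

**Theorem 1.** *The following hold both for all formulas and for core formulas.*

1. *Validity over finite nets under place valuations is many-one equivalent to true arithmetic.*
2. *Validity over finite nets under arbitrary valuations is $\Pi^1_1$-complete.*
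3. *Validity over all nets is $\Sigma^0_1$-complete under both readings.*

*Proof.* The upper bounds are Proposition 1.

For item 2, we reduce from the $\Pi^1_1$-complete problem of whether a recursive tree has no infinite path [23]. Take $\mathcal G$ from Lemma 2(1). If there is no path, then $\neg\Phi_{\mathcal G}$ is valid over finite nets by Lemma 3. If there is a path, apply Lemma 4 to the net with two places and no transitions, in which every set is closed. Then $\neg\Phi_{\mathcal G}$ fails in that net.

For the other two items, suppose we are given $\mathcal G$ and formulas $(\delta_t)_{t\in T}$. From the $\delta_t$, write down arithmetical definitions of the sets assigned to $a,b,d,l$ and the tiles in Lemma 4. Do the same for the parts of $v(e)$ and $v(k)$ lying in $\mathbb N^2$.

Apply Lemma 5 to these definitions. Let $\Phi'$ be obtained from $\Phi_{\mathcal G}$ by replacing each atom with the resulting formula, joined by $\oplus$ to $\psi_{\rm out}$ in the case of $e$ and $k$. Then $\Phi'$ has two properties.

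- If the $\delta_t$ define an accepting solution, then $\neg\Phi'$ fails in a finite net under its place valuation, by Lemmas 4 and 5.
- If $\neg\Phi'$ fails in some net, then $\neg\Phi_{\mathcal G}$ fails in the same net. The denotations of the substituted formulas supply the valuation.

For item 1, given a sentence $\sigma$, apply Lemma 2(2) to its negation. By the two properties and Lemma 3, $\neg\Phi'$ is valid over finite nets under place valuations iff $\sigma$ is true.

For item 3, use Lemma 2(3). In the same way, $\neg\Phi'$ is valid over all nets, under either reading, iff the machine halts. ∎

**Corollary 1.** *Under either reading, no proof system with a recursively enumerable set of theorems is sound and complete for finite nets. The same holds for finite atomic nets, and for every language containing the core formulas.*

*Proof.* The sets in Theorem 1(1) and 1(2) are not recursively enumerable. All countermodels used in their hardness proofs have only transitions with non-empty targets, and such nets are atomic [6]. The reductions therefore also apply to finite atomic nets, and they produce only core formulas. ∎

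## 4 The Logic without $\mathbf 0$

In this section we prove that formulas without $\mathbf 0$ have small countermodels, and we give a matching complexity lower bound. All other connectives and constants are allowed.

### 4.1 Small countermodels

We select the resources that a refutation needs and collapse all others into one element satisfying every formula. A similar collapse is used for finite phase models [17]. Here we must also preserve the reading of $\oplus$ as union and of $\otimes$ through reachability.

Define the size of a formula by $|p|=|\mathbf 1|=|\top|=2$ and $|B\circ C|=|B|+|C|+1$ for each binary connective $\circ$.

**Theorem 2.** *Let $A_0$ be a formula of size $n$ without $\mathbf 0$. If $A_0$ fails in a model, then it fails in a model with $2^{O(n^2)}$ elements. If the first model is principal, so is the second.*

*Proof.* Fix a model on $M$ in which $A_0$ fails. For each atom $p$, choose a set $G(p)\subseteq M$ with $v(p)=\bigcup_{c\in G(p)}{\downarrow}c$. If the model is principal, choose a singleton.

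*Tokens.* We use two kinds of tokens, each with a weight and a *value* $c\in M$:

- *typed* tokens $\langle B,c\rangle$ of weight $|B|$, where the type $B$ is a subformula of $A_0$ and $c\models B$;
- *terminal* tokens $\langle\hat p,c\rangle$ of weight $1$, where $c\in G(p)$.

For a finite multiset $x$ of tokens, let $\|x\|$ be its total weight and $h(x)\in M$ the sum of its values. We say that $x$ **owns** $B$ if $B$ is a subformula of the type of some typed token in $x$. In that case $\|x\|\ge|B|$.

Suppose that $x$ owns $B$ and $h(x)\models B$. If $B$ has one of the following forms, fix one transition for the pair $(x,B)$:

- for $B=p$, a transition $x\to\langle\hat p,c\rangle$ with $h(x)\leadsto c$;
- for $B=\mathbf 1$, the transition $x\to\varepsilon$;
- for $B=C\otimes D$, a transition $x\to\langle C,c\rangle+\langle D,c'\rangle$ with $h(x)\leadsto c+c'$.

These transitions generate steps as in a net. Every step $z\to z'$ satisfies $\|z'\|<\|z\|$ and $h(z)\leadsto h(z')$.

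*Goals.* The set of **goals** is the least set of pairs that contains $(\varepsilon,A_0)$ and is closed under the following rules.

- **(a)** From $(z,A)$ and a step $z\to z'$, obtain $(z',A)$.
- **(b)** From $(z,B\circ C)$ with $\circ\in\{\otimes,\&,\oplus\}$, obtain $(y,B)$ and $(y,C)$ for every $y\subseteq z$.
- **(c)** From $(z,B\multimap C)$ with $h(z)\not\models B\multimap C$, obtain $(z+\langle B,c\rangle,C)$ for one fixed $c\models B$ with $h(z)+c\not\models C$.
- **(d)** From $(z,A)$, obtain $(y,B)$ whenever $y+q\subseteq z$ for a token $q$ that owns some $B\multimap C$.

Each rule strictly decreases $\|z\|+|A|$. For (d), this is because $\|y\|+|B|<\|y\|+\|q\|\le\|z\|$.

The measure starts at $n$. So goals are derived in at most $n$ steps, and the multiset of a goal has at most $n$ tokens and at most $2^n$ sub-multisets. Each goal has at most $(2n+3)2^n$ immediate successors. There are therefore $2^{O(n^2)}$ goals.

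*The small model.* Let $K$ be the set of sub-multisets of the multisets occurring in goals. It has $2^{O(n^2)}$ elements. It is closed under sub-multisets and, by (a), under steps.

On $M'=K\cup\{\bot\}$, let $x+'y$ be $x+y$ if $x$, $y$ and $x+y$ lie in $K$, and $\bot$ otherwise. This is a commutative monoid because $K$ is closed under sub-multisets.

Let $x\leadsto'y$ if $x=\bot$, or if $x,y\in K$ and $x\to^*y$. This is a preorder. It is compatible with addition: if $x\to^*y$ and $x+u\in K$, then $x+u\to^*y+u$, so $y+u\in K$.

Let $v'(p)$ consist of $\bot$ and all $x\in K$ that reach a single token $\langle\hat p,c\rangle$. This set is closed. If $G(p)=\{c\}$, it equals ${\downarrow}\langle\hat p,c\rangle$ when that token lies in $K$, and ${\downarrow}\bot$ otherwise. So principality is preserved.

Write $\models'$ for satisfaction in this model. By induction, $\bot$ satisfies every formula without $\mathbf 0$.

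*Correctness.* We prove two claims by simultaneous induction on the subformula $B$.

- **(T)** If $x\in K$ owns $B$ and $h(x)\models B$, then $x\models'B$.
- **(F)** If $(z,B)$ is a goal and $z\models'B$, then $h(z)\models B$.

The case $B=\top$ is trivial. For $\&$ and $\oplus$, both claims follow directly from the induction hypothesis, using (b) for (F).

Let $B$ be an atom or $\mathbf 1$. Then (T) follows from the transition fixed for $(x,B)$. Claim (F) holds because $z\to^*z'$ implies $h(z)\leadsto h(z')$.

Let $B=C\otimes D$. For (T), use the transition $x\to\langle C,c\rangle+\langle D,c'\rangle$. Its target lies in $K$, and the two tokens satisfy $C$ and $D$ respectively by the induction hypothesis.

For (F), suppose that $z\leadsto'y_1+'y_2$ with $y_1\models'C$ and $y_2\models'D$. Since $z\ne\bot$, we have $y_1+y_2\in K$ and $z\to^*y_1+y_2$. By (a) and (b), both $(y_1,C)$ and $(y_2,D)$ are goals. Hence $h(y_1)\models C$ and $h(y_2)\models D$, which gives $h(z)\models B$.

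Let $B=C\multimap D$. For (T), take $y\models'C$. If $x+'y=\bot$, there is nothing to prove. Otherwise $x+y\subseteq z$ for some goal $(z,A)$. Some token of $x$ owns $B$, so $(y,C)$ is a goal by (d). Claim (F) for $C$ gives $h(y)\models C$, and therefore $h(x+y)\models D$. As $x+y$ owns $D$, claim (T) for $D$ gives $x+y\models'D$.

For (F), suppose that $h(z)\not\models B$. Rule (c) gives a goal $(z+q,D)$, where $q=\langle C,c\rangle$ and $h(z+q)\not\models D$. Claim (T) for $C$ gives $q\models'C$, and claim (F) for $D$ gives $z+q\not\models'D$. Hence $z\not\models'B$.

This completes the induction. Applying (F) to the goal $(\varepsilon,A_0)$ shows that $A_0$ fails in $M'$. ∎

### 4.2 A matching lower bound

Without $\mathbf 0$, we can no longer assert that two tiles are disjoint everywhere. On a grid of exponential size, it suffices to make any overlap imply the conclusion that is being refuted.

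**Theorem 3.** *Under either reading, a formula without $\mathbf 0$ is valid over finite nets iff it is valid over all nets. Validity is coNEXPTIME-complete, and it is already hard for formulas built with $\multimap$, $\&$ and $\oplus$.*

*Proof.* The first claim follows from Theorem 2 and Lemma 1. To decide non-validity, guess the tables of a model of size $2^{O(n^2)}$, principal if required. Then check the axioms and evaluate the formula in time polynomial in the size of the tables.

For hardness, we use the following NEXPTIME-complete problem [1,25]. The input consists of a set $T$ of tiles, relations $H,V\subseteq T^2$, a tile $t_0$, and a number $n\ge1$ in unary. The question is whether the $2^n\times2^n$ square can be tiled with $t_0$ at the origin, horizontal neighbours in $H$, and vertical neighbours in $V$. We may assume that $|T|\ge2$ and that $H,V$ are non-empty.

A cell is a bit string indexed by $I=\{1,\dots,2n\}$, with one block of $n$ bits for each coordinate. We use the tiles as atoms, together with an atom $f$ and atoms $a_i^0,a_i^1$ for $i\in I$.

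For a set $J\subseteq I$ and a partial bit string $\rho$, we use two abbreviations:

- $\forall_J X$ is $X$ preceded by one antecedent $a_i^0\oplus a_i^1$ for each $i\in J$;
- $[\rho]X$ is $X$ preceded by one antecedent $a_i^{\rho(i)}$ for each $i$ in the domain of $\rho$.

For $j\in I$, let $J_j$ consist of $j$ and the less significant positions in its block. Let $\rho_j$ and $\rho'_j$ be the strings $01\cdots1$ and $10\cdots0$ on $J_j$. Let $C_j$ be $H$ or $V$, according to the block of $j$.

Two cells are consecutive in a coordinate exactly when, for some $j$ in that block, they agree outside $J_j$ and extend $\rho_j$ and $\rho'_j$ respectively. Define

$$
\begin{aligned}
G&=[0\cdots0]\,t_0\ \mathbin{\&}\ \mathop{\&}_{j\in I}\ \forall_{I\setminus J_j}\bigoplus_{(t,t')\in C_j}\big([\rho_j]t\mathbin{\&}[\rho'_j]t'\big),\\
U&=\mathop{\&}_{t\ne t'}\big((t\mathbin{\&}t')\multimap\forall_I f\big),\\
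A_0&=G\multimap U\multimap a_1^0\multimap a_1^1\multimap\cdots\multimap a_{2n}^0\multimap a_{2n}^1\multimap f .
\end{aligned}
$$

The formula $A_0$ has polynomial size.

Suppose that $A_0$ fails in some model. Then there are $g\models G$, $u\models U$ and $x_i^c\models a_i^c$ such that

$$g+u+\sum_{i,c}x_i^c\not\models f. \tag{4}$$

For a cell $s$, put $x_s=\sum_i x_i^{s(i)}$, and let $\bar s$ be the bitwise complement of $s$. If $g+x_s$ satisfied two distinct tiles, then $U$ would give $u+g+x_s+x_{\bar s}\models f$, contradicting (4). So each $g+x_s$ satisfies at most one tile.

By $G$, the origin receives $t_0$, and every pair of neighbouring cells receives a compatible pair of tiles. Every cell has a neighbour, so we obtain a tiling.

Conversely, let $\tau$ be a tiling. Consider the finite net whose places are the atoms and one further place $g$. For each cell $s$, it has the transition

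$$g+\sum_i a_i^{s(i)}\to\tau(s).$$

Under the place valuation, $[\![a_i^c]\!]=\{a_i^c\}$ and $[\![f]\!]=\{f\}$. The set $[\![t]\!]$ consists of $t$ and the sources of the transitions with target $t$.

Distinct tiles have disjoint denotations, so $\varepsilon\models U$. Also $g\models G$, because $\tau$ is a tiling. Since $g+\sum_{i,c}a_i^c\not\models f$, the formula $A_0$ fails in this net. ∎

The contraction-free semilattice logic, often written $\mathsf{URW}^+$, consists of the formulas in $\multimap$, $\&$ and $\oplus$ that hold in all commutative monoids under arbitrary valuations [8,9,14].

**Corollary 2.** *The logic $\mathsf{URW}^+$ has the finite model property and is coNEXPTIME-complete.*

*Proof.* The clauses for $\multimap$, $\&$ and $\oplus$ do not mention the preorder. Replacing the preorder by equality therefore changes no truth value. Apply Lemma 1 and Theorems 2 and 3. ∎

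## 5 Related Work

Fig. 2 compares our results with the closest earlier ones.

| | Semantics | Result |
|---|---|---|
| Engberg & Winskel [6] | nets | completeness for a $\oplus$-free fragment |
| Engberg & Winskel [6] | atomic nets | completeness with additional axioms |
| Larchey-Wendling & Galmiche [18] | nets, modified interpretation | completeness and finite models |
| Ishihara & Hiraishi [13] | nets, modified interpretation | completeness |
| This paper | finite nets, original interpretation | no effective axiomatisation; exact complexity |
| This paper | nets, original interpretation, no $\mathbf 0$ | finite models; coNEXPTIME-complete |

*Fig. 2. Results on linear logic interpreted in Petri nets.*

**Linear Logic and Petri Nets.** Engberg and Winskel showed that, for their richest language, the truth of an assertion in a given finite net is undecidable [6]. Related results for first-order properties of reachability graphs appear in [3]. Lemma 5 belongs to this tradition, which goes back to Rabin and Hack [11].

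Such results concern a net supplied as input, and they do not exclude an axiomatisation of the laws common to all finite nets. For that, the formula itself must rule out unintended nets, which is the role of Lemma 3. Corollary 1 shows that infinite nets are indispensable in any effective completeness theorem for atomic nets whose language contains the core formulas.

**Bunched and Resource Logics.** That $A\multimap\mathbf 0$ expresses a global property in total monoids is observed in [22], and it underlies the negative specifications of [6]. Undecidability is known for monoid semantics with Boolean negation [2,16], and for monoid semantics with the exponential [19].

Galatos, Jipsen, Knudstorp and Ramanayake recently encoded tilings using only a negation that is disjoint from its argument [7]. Our clauses (G1)–(G3) are close in spirit to their encoding, and Theorem 1(3) is the part of our work nearest to theirs. The lower bounds beyond recursive enumerability need the remaining clauses and the finiteness of the net.

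By comparison, provability in multiplicative-additive linear logic is in PSPACE [20].

**Operational Semantics for Relevant Logics.** Urquhart interpreted relevant implication in semilattices [24], and Knudstorp proved the resulting logic undecidable [15]. Dropping idempotence gives the semantics of Corollary 2, whose proof theory is studied in [9,14]. We know of no earlier determination of its complexity.

## 6 Conclusion and Future Works

We have determined the complexity of exponential-free linear logic over finite and arbitrary Petri nets. With $\mathbf 0$, the laws of finite nets encode all of arithmetic and cannot be effectively axiomatised. Without it, finite nets suffice and validity is decidable.

Two questions are not settled here.

**Smaller Fragments.** The lower bounds of Theorem 1 use both $\&$ and $\oplus$. We have not classified the fragments that contain $\mathbf 0$ but omit one or both of them.

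**Proof Systems.** The logic without $\mathbf 0$ is decidable, and the full logic of arbitrary nets is recursively enumerable. Our results do not say whether either has a finite schematic axiomatisation in its own language.

## References

1. Börger, E., Grädel, E., Gurevich, Y.: *The Classical Decision Problem*. Springer (1997)
2. Brotherston, J., Kanovich, M.: Undecidability of propositional separation logic and its neighbours. J. ACM 61(2) (2014)
3. Darondeau, P., Demri, S., Meyer, R., Morvan, C.: Petri net reachability graphs: decidability status of first order properties. Log. Methods Comput. Sci. 8(4) (2012)
4. Dickson, L.E.: Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. Amer. J. Math. 35 (1913)
5. Engberg, U., Winskel, G.: Petri nets as models of linear logic. In: CAAP '90, LNCS 431 (1990)
6. Engberg, U., Winskel, G.: Completeness results for linear logic on Petri nets. Ann. Pure Appl. Logic 86 (1997)
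7. Galatos, N., Jipsen, P., Knudstorp, S.B., Ramanayake, R.: The logic of bunched implications is undecidable. arXiv:2603.01595 (2026)
8. Giambrone, S., Meyer, R.K., Urquhart, A.: A contractionless semilattice semantics. J. Symb. Logic 52 (1987)
9. Giambrone, S., Urquhart, A.: Proof theories for semilattice logics. Z. Math. Logik Grundlagen Math. 33 (1987)
10. Girard, J.-Y.: Linear logic. Theor. Comput. Sci. 50 (1987)
11. Hack, M.: The equality problem for vector addition systems is undecidable. Theor. Comput. Sci. 2 (1976)
12. Harel, D.: Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. J. ACM 33(1) (1986)
13. Ishihara, K., Hiraishi, K.: The completeness of linear logic for Petri net models. Log. J. IGPL 9 (2001)
14. Kashima, R.: On semilattice relevant logics. Math. Log. Q. 49 (2003)
15. Knudstorp, S.B.: Undecidability in relevant logic. arXiv:2605.29880 (2026)
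16. Kurucz, Á., Németi, I., Sain, I., Simon, A.: Decidable and undecidable logics with a binary modality. J. Logic Lang. Inf. 4 (1995)
17. Lafont, Y.: The finite model property for various fragments of linear logic. J. Symb. Logic 62 (1997)
18. Larchey-Wendling, D., Galmiche, D.: Provability in intuitionistic linear logic from a new interpretation on Petri nets. Electron. Notes Theor. Comput. Sci. 17 (1998)
19. Larchey-Wendling, D., Galmiche, D.: Nondeterministic phase semantics and the undecidability of Boolean BI. ACM Trans. Comput. Logic 14(1) (2013)
20. Lincoln, P., Mitchell, J., Scedrov, A., Shankar, N.: Decision problems for propositional linear logic. Ann. Pure Appl. Logic 56 (1992)
21. Martí-Oliet, N., Meseguer, J.: From Petri nets to linear logic. Math. Struct. Comput. Sci. 1 (1991)
22. Pym, D., O'Hearn, P., Yang, H.: Possible worlds and resources: the semantics of BI. Theor. Comput. Sci. 315 (2004)
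23. Rogers, H.: *Theory of Recursive Functions and Effective Computability*. McGraw-Hill (1967)
24. Urquhart, A.: Semantics for relevant logics. J. Symb. Logic 37 (1972)
25. van Emde Boas, P.: The convenience of tilings. In: *Complexity, Logic, and Recursion Theory*. Dekker (1997)

## A Additional Proofs

*Proof of Lemma 1.* Take one place $[x]$ for each $x\in M$, and one place for each atom. Define a homomorphism $h$ from markings onto $M$ by $h([x])=x$. For an atom $p$, choose $h(p)$ with $v(p)={\downarrow}h(p)$ if the model is principal, and put $h(p)=\varepsilon$ otherwise.

The transitions are

$$[x]+[y]\leftrightarrow[x+y],\qquad [\varepsilon]\leftrightarrow\text{the empty marking},\qquad p\leftrightarrow[h(p)],$$

together with $[x]\to[y]$ whenever $x\leadsto y$.

Every marking $m$ reaches $[h(m)]$ and is reachable from it. Every step respects the preorder under $h$. Hence $m\leadsto m'$ iff $h(m)\leadsto h(m')$.

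Interpret $p$ by $h^{-1}(v(p))$, which is ${\downarrow}p$ in the principal case. The homomorphism $h$ is surjective, and it preserves and reflects the preorder. By induction on $A$, we therefore have $m\models A$ iff $h(m)\models A$. ∎

*Proof of Lemma 2.* We use the classical encoding of computations by origin-constrained tilings of the quadrant [1,12,25]. From a nondeterministic Turing machine with a one-way infinite tape, it computes $T$, $T_0$ and $R$ with two properties:

- Every solution describes an infinite run from the blank tape, with $\tau(n,m)$ determining the content of cell $m$ at time $n$.
- Every such run is described by a solution, which is uniformly computable from the run.

*Item 1.* Given a recursive tree, consider a machine that guesses a sequence of numbers one entry at a time. After each guess, it tests whether the current sequence belongs to the tree. If not, it halts. Otherwise it places a permanent tick on the leftmost unticked cell of a separate track, and continues.

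Let $F$ be the set of tiles describing ticked cells. Delete from $R$ the triples $(t,t',t'')$ with $t\in F$ and $t'\notin F$. These occur in no solution, because ticks are permanent.

A solution is accepting exactly when infinitely many tests succeed, and then the guesses form an infinite path. Conversely, an accepting solution is uniformly computable from any infinite path.

*Item 2.* Put $\sigma$ in the form $\forall x_1\exists y_1\cdots\forall x_r\exists y_r\,\theta$, with $r\ge1$ and $\theta$ quantifier-free. Enumerate the tuples $(x_1,\dots,x_i)$ for $1\le i\le r$. Read a finite sequence of numbers as a partial table giving the value of $y_i$ at each of these tuples.

The sequences that falsify none of the instances of $\theta$ they determine form a recursive tree. Its infinite paths are the systems of Skolem functions for $\sigma$. Apply item 1 to this tree.

If $\sigma$ is true, choose each $y_i$ to be the least value making the rest of the sentence true. This gives a path defined by an arithmetical formula computable from $\sigma$. The corresponding solution is computed from that path by a known algorithm, so its defining formulas $\delta_t$ are also computable from $\sigma$.

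*Item 3.* Take $F=T$, so that every solution is accepting. If the machine halts, there is no solution. Otherwise its unique run is computable, and so is a solution describing it. The algorithm for this solution yields the formulas $\delta_t$. ∎
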